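\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\X}{\bs{X}}
\newcommand{\Y}{\bs{Y}}
\newcommand{\LL}{\bs{L}}
\newcommand{\x}{\bs{x}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\esssupp}{ess\,supp}
\DeclareMathOperator{\interior}{int}
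\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of the conditional small ball property]{A short proof of the conditional small ball property of multivariate L\'evy-driven moving average processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G10, 60G17; Secondary 60G51, 44A35.}
\keywords{Small ball probability, conditional full support, moving average process, L\'evy process, convolution determinant, Titchmarsh's convolution theorem.}

\begin{abstract}
Pakkanen, Sottinen, and Yazigi proved that a non-degenerate multivariate moving average, driven by a Brownian motion or by a pure jump L\'evy process, stays close to any prescribed continuous continuation of its path with positive conditional probability. We give a short, self-contained proof of both of their theorems, with the hypotheses unchanged. In place of the convolution theorems of Titchmarsh and Kalisch we use the mean value inequality on two overlapping discs. In place of Simon's small deviations theorem we prescribe finitely many jumps of the driving process.
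\end{abstract}

\maketitle

\section{Introduction}

Let $\LL=(\LL_t)_{t\in\R}$ be a two-sided L\'evy process in $\R^d$, and let $\Phi$ and $\Psi$ be deterministic $d\times d$ matrix functions. This paper concerns the moving average process
\begin{equation}\label{eq:X}
\X_t=\int_{-\infty}^t\big(\Phi(t-u)-\Psi(-u)\big)\,\ud\LL_u,\quad t\geqslant0.
\end{equation}
Fractional Brownian motion, fractional L\'evy processes, and L\'evy-driven Ornstein--Uhlenbeck processes are all of this form. One says that $\X$ has the \emph{conditional small ball property} (CSBP) if, whatever has happened up to time $t_0$, every uniform tube around a continuous continuation of its path has positive conditional probability. For continuous processes this is the \emph{conditional full support} (CFS) property, which Guasoni et al.\ \cite{GRS} introduced to study markets with transaction costs.

Cherny \cite{Cherny} established CFS for univariate Brownian moving averages. Pakkanen, Sottinen, and Yazigi \cite{PSY} treated all dimensions, with both Gaussian and pure jump drivers; their results are Theorems \ref{Gaussian} and \ref{Levy} below. Their proofs rest on two substantial theorems. The first is Titchmarsh's convolution theorem \cite{Titchmarsh}, which they extend to matrices, following Kalisch \cite{Kalisch}, by developing determinants over the convolution algebra. The second is Simon's characterization \cite{Simon1} of the L\'evy processes that have small deviations.

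Our proof assumes neither theorem. It keeps the outline of \cite{Cherny,PSY}: condition on the past, approximate the target path by a convolution $\Phi*\bs h$, and reach that convolution by a Gaussian shift or by summation by parts. The simplification lies in the two steps that carry the difficulty.

The first step is the density of the convolutions $\Phi*\bs h$. After a Laplace transform, the matrix structure is handled by the ordinary Cramer's rule. What remains is settled by the following observation. If $F$ and $G$ are entire and bounded by one on the right half-plane, then on that half-plane
\begin{equation}\label{eq:intro}
|F(z)G(z)|\leqslant e^{-T\re z}\ \text{ for all $z$}
\quad\Longrightarrow\quad
|F(z)G(z+\ii y)|\leqslant e^{T|y|}e^{-T\re z}\ \text{ for all $z$, $y\in\R$.}
\end{equation}
This follows in a few lines from the mean value inequality for $\log|F|$ and $\log|G|$. It shows that a convolution which vanishes on $[0,T]$ still vanishes there when one factor is multiplied by $e^{-\ii yu}$, and uniqueness of Fourier transforms then forces the integrand itself to vanish.

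Among the earlier proofs of Titchmarsh's theorem, we mention the real-variable proof of Doss \cite{Doss} and the short proof of Ransford \cite{Ransford}, which is based on the canonical factorization of bounded holomorphic functions. Subharmonicity is a classical tool in this subject \cite[Section 16.3]{Hormander}. The idea of inserting a weight into one factor comes from the argument of Mikusi\'nski and Ryll-Nardzewski, where the weights are polynomials; see \cite[Chapter VI]{Yosida}. We are not aware of an earlier use of \eqref{eq:intro} for this purpose.

The second step is to steer a pure jump driver along a given path. We prescribe its finitely many larger jumps so as to produce the required drift, a device due to Simon \cite{Simon1,Simon2}. Under the hypothesis of Theorem \ref{Levy}, the jump vectors can be fixed \emph{before} the level at which the small jumps are truncated. The size of the compensating drift then plays no role, and there is no need to distinguish directions of finite and infinite variation.

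Section \ref{sec:main} states the theorems and Section \ref{sec:proofs} proves them. Appendix \ref{app} contains the proof of \eqref{eq:intro} and of the uniqueness lemma that we draw from it.

\section{Preliminaries and main results}\label{sec:main}

\subsection{Notation and conventions}

We write $\R_+:=[0,\infty)$ and let $\M_d$ be the space of real $d\times d$ matrices. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the Frobenius norm of a matrix, and $B(\x,r)$ is an open ball, or an open disc in $\mathbb{C}$. We put $\|\bs f\|_T:=\sup_{t\in[0,T]}\|\bs f(t)\|$. The continuous functions $[a,b]\to\R^d$ that vanish at $a$ form the space $C_{\bs0}([a,b],\R^d)$, which carries the sup norm.

Functions defined on subsets of $\R_+$ are extended by zero, and $(g*h)(t):=\int_0^tg(t-u)h(u)\,\ud u$. This convolution is continuous and vanishes at zero if $g$ is locally integrable and $h$ is bounded. Laplace transforms of functions and measures on $\R_+$ are denoted by
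\[
\widehat g(z):=\int_0^\infty e^{-zt}g(t)\,\ud t,\qquad
\widehat\mu(z):=\int_{\R_+}e^{-zt}\mu(\ud t),
\]
and are taken entrywise for vectors and matrices. They turn convolutions into products. The transform of a compactly supported integrable function or finite measure is entire, and it is bounded on $\{\re z\geqslant0\}$.

\subsection{L\'evy-driven moving average processes}

Let $\LL$ have characteristic triplet $(\bs b,\mathfrak S,\Lambda)$, with covariance matrix $\mathfrak S$ and L\'evy measure $\Lambda$, and let $\LL_0=\bs0$. We use the filtration
\[
\FF_t:=\sigma(\LL_u-\LL_v:v<u\leqslant t),
\]
augmented by the null sets, which does not affect conditional probabilities. The functions $\Phi,\Psi:\R\to\M_d$ are measurable and vanish on $(-\infty,0)$. As in \cite[Section 2.2]{PSY}, it is a standing assumption that the integrals \eqref{eq:X} exist in the sense of Rajput and Rosi\'nski \cite{RR}. If $\det(\mathfrak S)\neq0$, this entails that $\Phi$ is locally square integrable.

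For $0\leqslant t_0\leqslant t$ we have
\begin{equation}\label{eq:decomp}
\X_t-\X_{t_0}=\bs A^{t_0}_t+\int_{t_0}^t\Phi(t-u)\,\ud\LL_u,\qquad
\bs A^{t_0}_t:=\int_{-\infty}^{t_0}\big(\Phi(t-u)-\Phi(t_0-u)\big)\,\ud\LL_u.
\end{equation}
Here $\bs A^{t_0}$ is $\FF_{t_0}$-measurable, while the other term is independent of $\FF_{t_0}$.

\subsection{The conditional small ball property}

\begin{definition}
An adapted c\`adl\`ag process $(\X_t)_{t\in[0,T]}$ has the \emph{CSBP} with respect to $(\FF_t)_{t\in[0,T]}$ if
\begin{equation}\label{eq:CSBP}
\prob\bigg[\sup_{t\in[t_0,T]}\|\X_t-\X_{t_0}-\bs f(t)\|<\varepsilon\,\bigg|\,\FF_{t_0}\bigg]>0\quad\text{almost surely}
\end{equation}
whenever $t_0\in[0,T)$, $\bs f\in C_{\bs0}([t_0,T],\R^d)$, and $\varepsilon>0$. A continuous process with the CSBP is said to have \emph{CFS}.
\end{definition}

The \emph{convolution determinant} of a locally integrable kernel $\Phi$ is the function
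\[
\mathrm{det}^*(\Phi):=\sum_{\sigma}\mathrm{sgn}(\sigma)\,\Phi_{1,\sigma(1)}*\cdots*\Phi_{d,\sigma(d)},
\]
where $\sigma$ runs over the permutations of $\{1,\ldots,d\}$. The hypothesis on the kernel is
\begin{equation}\label{det}
0\in\esssupp\mathrm{det}^*(\Phi),\tag{DET-$*$}
\end{equation}
which means that $\int_0^\varepsilon|\mathrm{det}^*(\Phi)(t)|\,\ud t>0$ for every $\varepsilon>0$. With $\Lambda_\varepsilon$ denoting the restriction of $\Lambda$ to $B(\bs0,\varepsilon)$, the hypothesis on the jumps is
\begin{equation}\label{jumps}
\bs0\in\interior\conv\supp\Lambda_\varepsilon\quad\text{for every $\varepsilon>0$.}\tag{JUMPS}
\end{equation}

The following statements are Theorems 2.7 and 2.9 of \cite{PSY}. Path properties are understood up to modification, and finite variation is required only on compact intervals.

\begin{theorem}[Gaussian case]\label{Gaussian}
Let $\Lambda=0$ and $\det(\mathfrak S)\neq0$, and let $\X$ and all the processes $\bs A^{t_0}$, $t_0\geqslant0$, be continuous. Under \eqref{det}, the process $(\X_t)_{t\in[0,T]}$ has CFS with respect to $(\FF_t)_{t\in[0,T]}$ for every $T>0$.
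\end{theorem}

\begin{theorem}[Non-Gaussian case]\label{Levy}
Let $\mathfrak S=0$ and let the entries of $\Phi$ have finite variation. Let $\X$ be c\`adl\`ag and all the processes $\bs A^{t_0}$, $t_0\geqslant0$, be continuous. Under \eqref{det} and \eqref{jumps}, the process $(\X_t)_{t\in[0,T]}$ has the CSBP with respect to $(\FF_t)_{t\in[0,T]}$ for every $T>0$.
\end{theorem}

\section{Proofs of the main results}\label{sec:proofs}

Both proofs begin with the reduction used in \cite{Cherny,PSY}. Put
\[
\Y_t:=\X_t-\X_0-\bs A^0_t=\int_0^t\Phi(t-u)\,\ud\LL_u,\quad t\geqslant0.
\]
This process is continuous in Theorem \ref{Gaussian} and c\`adl\`ag in Theorem \ref{Levy}. It is enough to prove that
\begin{equation}\label{eq:goal}
\prob\big[\|\Y-\bs f\|_T<\varepsilon\big]>0\quad\text{for all $T>0$, $\bs f\in C_{\bs0}([0,T],\R^d)$, and $\varepsilon>0$.}
\end{equation}
Indeed, by \eqref{eq:decomp}, the c\`adl\`ag process $t\mapsto\X_{t_0+t}-\X_{t_0}-\bs A^{t_0}_{t_0+t}$ is independent of $\FF_{t_0}$ and has the law of $\Y$. So the conditional probability in \eqref{eq:CSBP} is the value of the function $\bs g\mapsto\prob[\|\Y-\bs g\|_{T-t_0}<\varepsilon]$ at the $\FF_{t_0}$-measurable path $\bs g=(\bs f-\bs A^{t_0})(t_0+\cdot)$. This path lies in $C_{\bs0}([0,T-t_0],\R^d)$, so the value is positive by \eqref{eq:goal}.

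From now on $T>0$ is fixed, and a \emph{control} is a bounded measurable function $\bs h:[0,T]\to\R^d$.

\subsection{Proof of Theorem \ref{Gaussian}}

The following density lemma serves for both theorems.

\begin{lemma}\label{dense}
If $\Phi$ is locally integrable and satisfies \eqref{det}, then the functions $\Phi*\bs h$, where $\bs h$ is a control, are dense in $C_{\bs0}([0,T],\R^d)$.
\end{lemma}

\begin{proof}
We may set $\Phi=0$ on $(T,\infty)$, since this changes neither $\Phi*\bs h$ nor $k:=\mathrm{det}^*(\Phi)$ on $[0,T]$. Then $k$ is integrable with compact support, and $\widehat k=\det\widehat\Phi$.

By the Riesz representation theorem, every continuous linear functional on $C_{\bs0}([0,T],\R^d)$ has the form $\bs f\mapsto\int\langle\bs f(T-u),\bs\mu(\ud u)\rangle$, where $\bs\mu=(\mu_1,\ldots,\mu_d)$ is a vector of finite signed measures on $[0,T)$. Suppose that this functional annihilates every $\Phi*\bs h$. By the Hahn--Banach theorem, we need only show that $\bs\mu=\bs0$.

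Let $\bs w(t):=\int\Phi(t-u)^\top\bs\mu(\ud u)$, an integrable function. Fubini's theorem gives $\int_0^T\langle\bs h(v),\bs w(T-v)\rangle\,\ud v=0$ for every control $\bs h$, so $\bs w=\bs0$ almost everywhere on $[0,T]$. Hence
\[
\big\|\widehat\Phi(z)^\top\widehat{\bs\mu}(z)\big\|=\|\widehat{\bs w}(z)\|\leqslant e^{-T\re z}\int_T^\infty\|\bs w(t)\|\,\ud t,\quad\re z\geqslant0.
\]
Multiply the vector on the left by the adjugate of $\widehat\Phi(z)^\top$, whose entries are bounded for $\re z\geqslant0$. We obtain a constant $C$ such that
\[
\big|\widehat k(z)\widehat{\mu_j}(z)\big|\leqslant Ce^{-T\re z},\quad\re z\geqslant0,\quad j=1,\ldots,d.
\]
Lemma \ref{unique}, proved in Appendix \ref{app}, now gives $\mu_j=0$ for each $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Gaussian}]
Countably many balls of radius $\varepsilon/2$ cover $C_{\bs0}([0,T],\R^d)$, so some $\bs g$ in this space satisfies $\prob[\|\Y-\bs g\|_T<\varepsilon/2]>0$. By Lemma \ref{dense}, there is a control $\bs h$ with $\|\bs g+\Phi*\bs h-\bs f\|_T<\varepsilon/2$. Thus
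\[
\prob\big[\|\Y+\Phi*\bs h-\bs f\|_T<\varepsilon\big]>0,
\]
and \eqref{eq:goal} follows once we know that $\Y+\Phi*\bs h$ and $\Y$ have equivalent laws.

This is the elementary half of the Cameron--Martin theorem. We may assume that $c:=\int_0^T\langle\bs h(u),\mathfrak S^{-1}\bs h(u)\rangle\,\ud u>0$. The normal variable $\xi:=c^{-1}\int_0^T\langle\mathfrak S^{-1}\bs h(u),\ud\LL_u\rangle$ is jointly Gaussian with $\Y$ and satisfies
\[
\mathrm{Var}(\xi)=c^{-1},\qquad\mathrm{Cov}(\Y_t,\xi)=c^{-1}(\Phi*\bs h)(t).
\]
Therefore $\bs R:=\Y-\xi\,(\Phi*\bs h)$ is independent of $\xi$. Since $\xi$ and $\xi+1$ have equivalent laws, so do $\bs R+\xi\,(\Phi*\bs h)=\Y$ and $\bs R+(\xi+1)(\Phi*\bs h)=\Y+\Phi*\bs h$.
\end{proof}

\subsection{Proof of Theorem \ref{Levy}}

We first steer the driving process itself.

\begin{lemma}\label{steer}
Suppose that $\mathfrak S=0$ and that \eqref{jumps} holds. Let $\bs h$ be a control and $\bs H(t):=\int_0^t\bs h(u)\,\ud u$. Then $\prob[\|\LL-\bs H\|_T<\varepsilon]>0$ for every $\varepsilon>0$.
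\end{lemma}

\begin{proof}
Put $m:=2d^2$ and $\delta:=\varepsilon/(m+2)$. By \eqref{jumps}, every vector in $\R^d$ is a non-negative linear combination of non-zero points of $\supp\Lambda_\delta$. By Carath\'eodory's theorem for cones, $d$ points suffice. Apply this to the $d$ coordinate vectors and their negatives, and list the points obtained, with repetitions, as $\x_1,\ldots,\x_m$. They satisfy $0<\|\x_j\|\leqslant\delta$.

Next choose $0<\eta<\min\{1,\|\x_1\|,\ldots,\|\x_m\|\}$ so small that $4T\int_{\{\|\x\|\leqslant\eta\}}\|\x\|^2\Lambda(\ud\x)<\delta^2$. The L\'evy--It\^o decomposition \cite[Chapter 4]{Sato} gives
\begin{equation}\label{eq:LI}
\LL_t=\bs ct+\bs M_t+\bs J_t,\quad t\geqslant0,
\end{equation}
where $\bs c\in\R^d$, the martingale $\bs M$ is the compensated sum of the jumps of norm at most $\eta$, and $\bs J$ is the independent compound Poisson process formed by the other jumps. Doob's inequality yields $\E[\|\bs M\|_T^2]<\delta^2$, so $\prob[\|\bs M\|_T<\delta]>0$.

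Splitting each coordinate of $\bs h-\bs c$ into its positive and negative parts and integrating, we can write
\[
\bs H(t)-\bs ct=\sum_{j=1}^ma_j(t)\x_j,\quad t\in[0,T],
\]
with continuous non-decreasing functions $a_j$ such that $a_j(0)=0$. Let $n$ be the number of integer pairs $(j,l)$ with $1\leqslant j\leqslant m$ and $1\leqslant l\leqslant a_j(T)$. Let $E$ be the event that $\bs J$ has exactly $n$ jumps in $[0,T]$, one for each pair $(j,l)$, with its time and size lying in
\[
\{t\in[0,T]:l-1<a_j(t)<l\}\times B\big(\x_j,\delta/(n+1)\big).
\]
The first factor is a non-empty open interval, and $\x_j$ belongs to the support of the jump distribution of $\bs J$. The number of jumps is Poisson, and given that number, the time--size pairs taken in random order are independent, each with a uniform time and an independent size. Hence $\prob[E]>0$.

On $E$, the number of jumps with first label $j$ up to time $t$ lies between $\lfloor a_j(t)\rfloor$ and $\lceil a_j(t)\rceil$. Consequently
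\[
\bigg\|\bs J_t-\sum_{j=1}^ma_j(t)\x_j\bigg\|\leqslant\sum_{j=1}^m\|\x_j\|+\frac{n\delta}{n+1}\leqslant(m+1)\delta,\quad t\in[0,T].
\]
Thus $\|\LL-\bs H\|_T<(m+2)\delta=\varepsilon$ on $E\cap\{\|\bs M\|_T<\delta\}$, an event of positive probability by independence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Levy}]
By Lemma \ref{dense}, it suffices to prove \eqref{eq:goal} when $\bs f=\Phi*\bs h$ for a control $\bs h$. Put $\bs Z:=\LL-\bs H$, with $\bs H$ as in Lemma \ref{steer}, and let $V<\infty$ be the sum of $\|\Phi(0)\|$ and the total variation of $\Phi$ on $[0,T]$. Fix $t\in[0,T]$ and let $u_j:=jt/N$. Summation by parts gives
\[
\sum_{j=1}^N\Phi(t-u_j)(\bs Z_{u_j}-\bs Z_{u_{j-1}})
=\Phi(0)\bs Z_t+\sum_{j=1}^{N-1}\big(\Phi(t-u_j)-\Phi(t-u_{j+1})\big)\bs Z_{u_j},
\]
and the right-hand side has norm at most $V\|\bs Z\|_T$.

As $N\to\infty$, the step functions on the left converge boundedly to $\Phi(t-\cdot)$ outside a countable set. The sums therefore converge in probability to $\Y_t-\bs f(t)$. (In \eqref{eq:LI}, use the $L^2$ isometry for $\bs M$ and pathwise convergence for the other terms.) So $\|\Y_t-\bs f(t)\|\leqslant V\|\bs Z\|_T$ almost surely for each $t$. By right-continuity,
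\[
\|\Y-\bs f\|_T\leqslant V\|\LL-\bs H\|_T\quad\text{almost surely,}
\]
and Lemma \ref{steer} gives \eqref{eq:goal}.
\end{proof}

\appendix

\section{Titchmarsh's convolution theorem via mean values}\label{app}

The only fact we need from function theory is the mean value inequality: if $F$ is entire, then $\log|F(z)|$ is at most the area average of $\log|F|$ over any disc centred at $z$.

\begin{lemma}[Two discs]\label{discs}
Let $T>0$, and let $F$ and $G$ be entire functions such that $|F(z)|\leqslant1$, $|G(z)|\leqslant1$, and $|F(z)G(z)|\leqslant e^{-T\re z}$ for $\re z\geqslant0$. Then
\[
|F(z)G(z+\ii y)|\leqslant e^{T|y|}e^{-T\re z},\quad\re z\geqslant0,\quad y\in\R.
\]
\end{lemma}

\begin{proof}
We may assume that $x:=\re z>|y|$, as the claim is otherwise trivial. The discs $B(z,x)$ and $B(z+\ii y,x)$ lie in the right half-plane, and both contain the disc $D:=B(z+\ii y/2,\,x-|y|/2)$. Since $\log|F|$ and $\log|G|$ are non-positive there, the mean value inequality gives
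\begin{align*}
\pi x^2\log|F(z)G(z+\ii y)|
&\leqslant\int_{B(z,x)}\log|F|+\int_{B(z+\ii y,x)}\log|G|\\
&\leqslant\int_D\log|FG|\leqslant-Tx\cdot\pi(x-|y|/2)^2.
\end{align*}
In the last step we used that the real part has average $x$ over $D$. Finally, $(x-|y|/2)^2\geqslant x(x-|y|)$.
\end{proof}

\begin{lemma}[Uniqueness]\label{unique}
Let $k:\R_+\to\R$ be integrable with compact support and $0\in\esssupp k$, and let $\mu$ be a finite signed measure on $[0,T)$. If $|\widehat k(z)\widehat\mu(z)|\leqslant Ce^{-T\re z}$ for some constant $C$ and all $z$ with $\re z\geqslant0$, then $\mu=0$.
\end{lemma}

\begin{proof}
After multiplying $k$ and $\mu$ by a small positive constant, we may apply Lemma \ref{discs} to $F=\widehat k$ and $G=\widehat\mu$. Put $g(u):=\mu([0,u])$ for $u\geqslant0$, so that $\widehat g(z)=\widehat\mu(z)/z$ for $\re z>0$. For $y\in\R$, the bounded continuous function
\[
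q_y(t):=\int_0^tk(t-u)g(u)e^{-\ii yu}\,\ud u,\quad t\geqslant0,
\]
has Laplace transform $\widehat k(z)\widehat\mu(z+\ii y)/(z+\ii y)$. For every $x>0$, Plancherel's theorem and Lemma \ref{discs} yield
\begin{align*}
\int_0^T|q_y(t)|^2\,\ud t
&\leqslant e^{2Tx}\int_0^\infty e^{-2xt}|q_y(t)|^2\,\ud t
=\frac{e^{2Tx}}{2\pi}\int_\R|\widehat{q_y}(x+\ii v)|^2\,\ud v\\
&\leqslant\frac{e^{2T|y|}}{2\pi}\int_\R\frac{\ud v}{x^2+(v+y)^2}=\frac{e^{2T|y|}}{2x}.
\end{align*}
Letting $x\to\infty$, we see that $q_y(t)=0$ for all $t\in[0,T]$ and all $y\in\R$.

For fixed $t\in[0,T]$, this says that the integrable function $u\mapsto k(t-u)g(u)$ on $[0,t]$ has zero Fourier transform. It therefore vanishes almost everywhere, and so
\[
0=\int_0^T\int_0^t|k(t-u)g(u)|\,\ud u\,\ud t=\int_0^T|g(u)|\int_0^{T-u}|k(v)|\,\ud v\,\ud u.
\]
The last inner integral is positive for every $u<T$. Hence the right-continuous function $g$ vanishes on $[0,T)$, that is, $\mu=0$.
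\end{proof}

\begin{remark}
Lemma \ref{unique} contains Titchmarsh's theorem. Let $f_1$ and $f_2$ be integrable on $[0,T]$, with $f_1*f_2=0$ almost everywhere on $[0,T]$ and $\alpha:=\inf\esssupp f_1<T$. Applying the lemma on $[0,T-\alpha)$ to $k=f_1(\alpha+\cdot)$ and $\mu(\ud u)=f_2(u)\,\ud u$ shows that $f_2=0$ almost everywhere on $[0,T-\alpha]$.
\end{remark}

\end{document}
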